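\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calJ}{\mathcal{J}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Uniqueness and non-uniqueness of critical droplets\\ in nonlocal mean field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the critical droplets of the mean field equation $u=\Phi(J*u)$ in $\R^d$, where $J$ is a radially nonincreasing kernel and $\Phi$ rises steeply from $0$ to $1$ near a threshold $\tau$. The main example is the Ising model with Kac interaction at low temperature, in a field that need not be small. For $\tau>2^{-d}$ we prove that there is exactly one droplet, and that it is nondegenerate with Morse index one. The required steepness does not depend on the kernel, and no regularity or moment condition is imposed. For positive definite kernels the same holds for every $\tau>0$. The constant $2^{-d}$ is optimal: below it we construct examples with three droplets. In particular, the critical droplet of the Ising model fails to be unique in general, in every dimension.
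\end{abstract}

\noindent Keywords: \emph{Kac potentials}, \emph{critical droplet}, \emph{nonlocal equations}, \emph{uniqueness}, \emph{nondegeneracy}

\medskip\noindent MSC (2020): 45G10, 45M20, 47H11, 82B26

\section{Introduction}

We consider a ferromagnet with long range interaction, whose stationary magnetisation profiles solve
\begin{equation}\label{e:ising}
m=\tanh\big(\beta(J*m+h)\big)\qquad\text{in }\R^d.
\end{equation}
Here $\beta>1$ is the inverse temperature and $h>0$ the external field. Throughout, $J$ is a \emph{kernel}, by which we mean a radial, radially nonincreasing probability density.

Below the spinodal field $h_{\rm sp}(\beta)$, which tends to $1$ as $\beta\to\infty$, there are three constant solutions. The smallest is the metastable phase, and a \emph{critical droplet} is a nonconstant solution that approaches it at infinity. Such solutions are the saddle points of the free energy through which the stable phase nucleates; see \cite{Pre} for the background. Nucleation theory takes for granted that there is only one of them, with a single unstable direction and no zero modes besides translations. We ask whether this is true.

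In terms of the density $u=(1+m)/2$, equation \eqref{e:ising} becomes
\begin{equation}\label{e:main}
u=\Phi(J*u)
\end{equation}
with $\Phi(s)=(1+e^{-4\beta(s-\tau)})^{-1}$ and $\tau=(1-h)/2$. At low temperature $\Phi$ is close to a unit step at the \emph{threshold} $\tau$. We treat all such nonlinearities and call them \emph{$\eps$-steps}, see Assumption \ref{a:step}. They also occur as steep firing rates in neural fields.

\medskip
For $d=1$ and small $h$, a droplet was constructed by De Masi, Olivieri and Presutti \cite{DOP}, and the nearby dynamics were studied in \cite{BDR}. Related existence results are found in \cite{CR} for the line and in \cite{CCELM} for constrained minimisers on a torus. Hu \cite{Hu} recently proved that threshold solutions of a nonlocal bistable flow in $\R^d$ converge to unstable radial steady states. For neural fields on the line, the explicit solutions for the unit step \cite{Am} can be continued to steep $\Phi$ when the kernel is fixed \cite{OPKS}. This gives uniqueness only near the continued solution.

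Global uniqueness is known for other nonlocal equations. The results of \cite{FL,FLS} for pure powers, and of \cite{JZZ} for more general nonlinearities on the line, concern the fractional Laplacian and use its homogeneity. Delgadino, Yan and Yao \cite{DYY} treat aggregation-diffusion equations with arbitrary attractive kernels. At fixed mass they prove uniqueness when the diffusion exponent is at least $2$, and they disprove it for smaller exponents by means of kernels with several length scales. The entropy in \eqref{e:ising} lacks the convexity on which their uniqueness proof rests. We know of no published result that counts the droplets of \eqref{e:ising} for general kernels.

\medskip
Our answer is as follows. Droplets are always counted up to translations.

\begin{theorem}\label{t:main}
Let $d\ge1$ and $0<\tau_0\le\frac12$. There is $\eps>0$, depending only on $d$ and $\tau_0$, such that for every $\eps$-step $\Phi$ with threshold $\tau\in[\tau_0,\frac12]$ we have:
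\begin{enumerate}
\item If $\tau_0>2^{-d}$, then \eqref{e:main} has exactly one droplet for every kernel.
\item Equation \eqref{e:main} has exactly one droplet for every kernel with $\widehat J\ge0$.
\end{enumerate}
In both cases the droplet is radial, nondegenerate, and has Morse index one.

Conversely, for each $0<\tau<2^{-d}$ and each small $\eps>0$ there exist an $\eps$-step with threshold $\tau$ and a smooth, compactly supported kernel with at least three droplets.
\end{theorem}

For the Ising equation \eqref{e:ising}, the more detailed Theorems \ref{t:unique} and \ref{t:three} give:
\begin{enumerate}
\item If $h_1<1-2^{1-d}$ and $\beta\ge\beta_0(d,h_1)$, the droplet is unique for all $0<h\le h_1$ and \emph{all} kernels. In three dimensions this covers any $h_1<3/4$.
\item For positive definite kernels, such as Gaussian and Yukawa kernels and all their mixtures, any $h_1<1$ is allowed. As $\beta\to\infty$ this exhausts the metastable range.
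\item Any $h_1<1$ is also allowed for each kernel that is continuous away from the origin and not constant near it, but then $\beta_0$ depends on the kernel.
\item If $1-2^{-d}<h<1$ and $\beta$ is large, some smooth, compactly supported kernel has at least three droplets.
\end{enumerate}

The constant $2^{-d}$ is sharp within the class of $\eps$-steps. For the hyperbolic tangent alone we do not decide whether all kernels give uniqueness when $1-2^{1-d}\le h\le1-2^{-d}$. Nor do we treat moderate temperatures or the immediate vicinity of the spinodal.

\medskip
The proof has four main ingredients.
\begin{enumerate}
\item Droplets are monotone, so both the profile and the kernel are superpositions of balls. All estimates that are uniform in $J$ come from the geometry of two intersecting balls.
\item On radial functions the second variation is a nonnegative form minus a curvature term. We compare the two in $L^1$ on the \emph{core}, the shell in which $J*u$ is close to $\tau$.
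\item Either the core is thin and the comparison succeeds, or the kernel is almost constant across the diameter of the droplet. The second alternative forces $\tau\le2^{-d}$ in the limit.
\item Given nondegeneracy, we deform the equation into a local one, following the strategy of \cite{FL}.
\end{enumerate}
In \S\ref{s:set} we collect the basic properties of kernels and droplets. Uniqueness is proved in \S\ref{s:unique}, and \S\ref{s:three} turns the second alternative into examples with three droplets.

\section{Droplets, kernels and linearisation}\label{s:set}

We write $B_r$ for the open ball of radius $r$ about the origin and $e$ for a unit vector. Radial functions are identified with their profiles. The letters $c$ and $C$ denote positive constants.

\begin{assumption}\label{a:step}
We have $0<2\eps<\tau\le\frac12$, and $\Phi$ is an $\eps$-step with threshold $\tau$. This means:
\begin{enumerate}
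\item[(R)] regularity: $\Phi\in C^1(\R)$ with $0<\Phi<1$ and $\Phi'>0$,
\item[(S)] steepness: $\Phi(\tau-\eps)\le\eps$, $\Phi(\tau+\eps)\ge1-\eps$, and $\Phi'(s)\le\eps$ for $|s-\tau|\ge\eps$,
\item[(B)] bistability: $\Phi$ has exactly three fixed points $u_-<u_0<u_+$, and $\Phi'(u_0)>1$,
\item[(A)] area condition: $\int_{u_-}^{u_+}(\Phi(s)-s)\dd s>0$.
\end{enumerate}
\end{assumption}

Condition (A) says that $u_-$ is the metastable phase, and (S) gives $u_-<\eps$ and $|u_0-\tau|<\eps$. A \emph{droplet} is a nonconstant solution of \eqref{e:main} with $u(x)\to u_-$ as $|x|\to\infty$. Its potential $U=J*u$ is uniformly continuous and solves $U=J*\Phi(U)$. From $\inf U\ge\Phi(\inf U)$ and $\max U\le\Phi(\max U)$ we obtain
\begin{equation}\label{e:range}
u_-\le U\le u_+,\qquad \max U\ge u_0.
\end{equation}

\begin{remark}\label{r:family}
For $\alpha,\theta>0$ define $\Phi$ by
\begin{equation}\label{e:family}
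\Phi\big(\tau+\theta g(s)\big)=s,\qquad g(s)=\ln s-\alpha\ln(1-s),\qquad 0<s<1.
\end{equation}
If $2\eps<\tau<\frac12$, then $\Phi$ is an $\eps$-step for all small $\theta$. The Ising case is $\alpha=1$, $\theta=1/(4\beta)$, and there the required smallness depends only on $\eps$.
\end{remark}

\begin{proof}
For $|s-\tau|\ge\eps$, both $\min\{\Phi,1-\Phi\}$ and $\Phi'$ are exponentially small in $1/\theta$. This gives (S) and hence at least three fixed points. Since $g'$ is strictly convex, $\Phi'=1$ has at most two solutions, and (B) follows from Rolle's theorem. The integral in (A) tends to $\frac12-\tau$ as $\theta\to0$. For $\alpha=1$ it vanishes at $\tau=\frac12$ by symmetry, and its derivative with respect to $\tau$ is $u_--u_+<0$.
\end{proof}

\subsection{Kernels as mixtures of balls}

Let $\chi_\ell=|B_\ell|^{-1}1_{B_\ell}$. The kernels are precisely the mixtures
\[
J=\int\chi_\ell\,\nu(\mathrm{d}\ell),
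\]
where the \emph{layer measure} $\nu$ is a probability measure on $(0,\infty)$. Convolutions of kernels are again kernels. With $\mathrm{d}\sigma$ the uniform probability measure on the unit sphere, we set
\[
A_J(r,\rho)=\int J(re-\rho\sigma)\,e\cdot\sigma\dd\sigma,\qquad
H_J(r,\rho)=\int J(re-\rho\sigma)\,(1-e\cdot\sigma)\dd\sigma .
\]
Both functions are symmetric and nonnegative, and they depend linearly on $J$. For $J=\chi_\ell$ we write $A_\ell$ and $H_\ell$. We also need the potential of a ball,
\begin{equation}\label{e:G}
G_\ell(r,\rho)=(\chi_\ell*1_{B_\rho})(re),\qquad -\partial_rG_\ell(r,\rho)=|\partial B_\rho|\,A_\ell(r,\rho).
\end{equation}
If $|r-\rho|<\ell<r+\rho$, then $\{\sigma:|re-\rho\sigma|<\ell\}$ is a cap about $e$. Its angular radius $\vartheta$ is given by
\begin{equation}\label{e:angle}
4r\rho\sin^2\tfrac\vartheta2=\ell^2-(r-\rho)^2,\qquad 4r\rho\cos^2\tfrac\vartheta2=(r+\rho)^2-\ell^2,
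\end{equation}
and integration over the cap yields, also for $d=1$,
\begin{equation}\label{e:A}
A_\ell(r,\rho)=c_d\,\ell^{-d}\sin^{d-1}\vartheta .
\end{equation}

\begin{lemma}\label{l:geom}
These functions have the following properties.
\begin{enumerate}
\item Let $0<\eta<1$. If $r,\rho\le1$, $\ell\le2\rho-\eta$ and $|r-\rho|\le\eta\ell/8$, then $A_\ell(r,\rho)\ge c(d,\eta)/\ell$.
\item For all kernels, $H_J(r,\rho)\le C(d)$ whenever $\max\{r,\rho\}\ge\frac12$.
\item For $d\ge2$ the family of all $H_J$ is equicontinuous on $[\frac12,1]^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first assertion we have $|r-\rho|\le\ell/8$ and $r+\rho-\ell\ge3\eta/4$. Hence \eqref{e:angle} gives $\sin\vartheta\ge\eta\ell/3$, and \eqref{e:A} applies.

Now let $\max\{r,\rho\}\ge\frac12$ and $\ell<\frac14$. Then $|re-\rho\sigma|<\ell$ implies $r\rho\ge\frac18$ and therefore $|e-\sigma|<3\ell$. This set of $\sigma$ has measure at most $C\ell^{d-1}$, and on it $1-e\cdot\sigma\le C\ell^2$. Together with the trivial bound $H_\ell\le2/|B_\ell|$ we find, for all $\ell>0$,
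\[
H_\ell(r,\rho)\le C\min\{\ell,\ell^{-d}\}.
\]
For $d\ge2$, dominated convergence shows that $H_\ell(r,\rho)$ is continuous in all three variables. By the last estimate it extends continuously to the compact set $[0,\infty]\times[\frac12,1]^2$. Integration against $\nu$ proves the remaining assertions.
\end{proof}

\subsection{Symmetry and reduction to radial perturbations}

A kernel may have flat parts, but for qualitative purposes these can be removed. Fix $0<q<\min_{[0,1]}\Phi'$. Inverting $1-qJ*$ turns the equation for $U$ into
\begin{equation}\label{e:K}
U=K*F(U),\qquad K=(1-q)\sum_{k\ge1}q^{k-1}J^{*k},\qquad F(s)=\frac{\Phi(s)-qs}{1-q},
\end{equation}
where $F'>0$ on $[0,1]$ and $F'(u_-)<1$. The kernel $K$ is \emph{strictly} decreasing. Indeed, $\chi_\ell*\chi_{\ell'}$ decreases strictly for $|\ell-\ell'|<r<\ell+\ell'$. So if $\ell>0$ lies in the support of $\nu$, then by induction the layer measure of $J^{*2^k}$, $k\ge1$, has $(0,2^k\ell]$ in its support.

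The next lemma is an application of moving planes in integral form, as in \cite{CLO}. Symmetry for a related equation is proved in \cite{Hu}.

\begin{lemma}\label{l:sym}
Each droplet is radial about some point and strictly decreasing.
\end{lemma}

\begin{proof}
Let $\Sigma_\lambda=\{x\cdot e>\lambda\}$, let $x^\lambda$ be the mirror image of $x$ in $\partial\Sigma_\lambda$, and put $w_\lambda(x)=U(x^\lambda)-U(x)$ on $\Sigma_\lambda$. By \eqref{e:K},
\begin{equation}\label{e:planes}
w_\lambda(x)=\int_{\Sigma_\lambda}\big(K(x-y)-K(x-y^\lambda)\big)\,b_\lambda(y)\,w_\lambda(y)\dd y .
\end{equation}
Here $b_\lambda>0$ is a bounded difference quotient of $F$, and the bracket is positive. There are $L$ and $b<1$, independent of $\lambda$, such that $b_\lambda(y)\le b$ whenever $|y|\ge L$ and $w_\lambda(y)<0$. The reason is that $u_-\le U(y^\lambda)<U(y)$ at such points. With $E_\lambda=B_L\cap\{w_\lambda<0\}$ we get
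\[
\|w_\lambda^-\|_\infty\le\Big(b+C\sup_x\int_{E_\lambda}K(x-y)\dd y\Big)\|w_\lambda^-\|_\infty .
\]
Thus $w_\lambda\ge0$ as soon as $|E_\lambda|$ is small, and in particular for $\lambda\ge L$.

Let $\lambda_0$ be minimal with $w_\lambda\ge0$ for all $\lambda\ge\lambda_0$. It is finite because $U$ is nonconstant and has a limit at infinity. If $w_{\lambda_0}\not\equiv0$, then $w_{\lambda_0}>0$ by \eqref{e:planes}, so $|E_\lambda|\to0$ as $\lambda\uparrow\lambda_0$, contrary to minimality. Hence $U$ is symmetric about $\partial\Sigma_{\lambda_0}$. A second, parallel plane of symmetry would make $U$ periodic, so $w_\lambda>0$ for all $\lambda>\lambda_0$. As $e$ is arbitrary, $U$ has a unique maximum point, and every hyperplane through it is a plane of symmetry.
\end{proof}

From now on all droplets are centred at the origin. The function $p=\Phi'(U)$ lies between two positive constants. The linearised equation and the second variation of the free energy are
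\begin{equation}\label{e:lin}
z=p\,J*z,\qquad Q(z)=\int\frac{z^2}{p}\dd x-\int z\,J*z\dd x .
\end{equation}
We call $u$ \emph{nondegenerate} if the bounded solutions of $z=p\,J*z$ are spanned by $\partial_1u,\dots,\partial_du$. Its \emph{Morse index} is the maximal dimension of a subspace of $L^2$ on which $Q$ is negative definite.

\begin{lemma}\label{l:reg}
Each solution of $z=p\,J*z$ in $L^1$, $L^2$ or $L^\infty$ is bounded, continuous and integrable. The derivatives $\partial_iu$ are such solutions, and $\omega=|\nabla u|$ is positive away from the origin.
\end{lemma}

\begin{proof}
Write $J=J_1+J_2$ with $J_1\in L^1\cap L^\infty$ and $\|p\|_\infty\|J_2\|_1<1$. Then $z=\sum_{k\ge0}(pJ_2*)^k(p\,J_1*z)$ is bounded, and hence continuous. By (S) we have $|z|\le\eps J*|z|+C1_{B_L}$ for some $L$, and iteration gives $z\in L^1$.

The same iteration shows $u-u_-\in L^1$. Since $u$ is radial, monotone and bounded, $\nabla u$ is a finite measure. Therefore $\nabla U=J*\nabla u\in L^1$, and the chain rule gives $\partial_iu=p\,J*\partial_iu\in L^1$. Finally, $-\partial_eU\ge0$ solves \eqref{e:planes} on $\Sigma_0$ with $F'(U)$ in place of $b_0$, so it is positive there.
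\end{proof}

We use the classical ground state representation. If $k\ge0$ is symmetric and $\varphi>0$ satisfies $\int k(x,y)\varphi(y)\dd y=\varphi(x)/p(x)$, then expanding the square shows, for $z\in L^2$,
\begin{equation}\label{e:ground}
\int\frac{z^2}{p}-\iint k(x,y)z(x)z(y)=\frac12\iint k(x,y)\varphi(x)\varphi(y)\Big(\frac{z(x)}{\varphi(x)}-\frac{z(y)}{\varphi(y)}\Big)^2 .
\end{equation}
The radial component of $\nabla u=p\,J*\nabla u$ says that we may take $k(x,y)=A_J(|x|,|y|)$ and $\varphi=\omega$. Let $D(z)\ge0$ denote the value of \eqref{e:ground} for this choice. For radial $z$ we then have
\begin{equation}\label{e:split}
Q(z)=D(z)-\iint H_J(|x|,|y|)\,z(x)z(y)\dd x\dd y .
\end{equation}

\begin{lemma}\label{l:radial}
Suppose that $Q$ is positive on the nonzero elements of a hyperplane in the space of radial $L^2$-functions. Then $u$ is nondegenerate and has Morse index one.
\end{lemma}

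\begin{proof}
By \eqref{e:split} we have $Q(\omega)<0$, so the radial Morse index is one. If $z\ne0$ were a radial solution of $z=p\,J*z$, then $Q\le0$ on the two-dimensional span of $z$ and $\omega$. This span meets the hyperplane, which is impossible.

Next let $z$ be odd under the reflection $x\mapsto x^0$ in $\partial\Sigma_0$. Applying \eqref{e:ground} on $\Sigma_0$ with $k=J(x-y)-J(x-y^0)$ and $\varphi=-\partial_eu$ gives $Q(z)\ge0$. The Morse index is the number of eigenvalues greater than $1$ of the operator $z\mapsto\sqrt p\,J*(\sqrt p\,z)$, which is a compact perturbation of $\Phi'(u_-)J*$. The corresponding eigenfunctions have vanishing odd part for every $e$, so they are radial. Hence the Morse index is one.

If $z$ is odd and solves $z=p\,J*z$, then $Z=z/p$ and $\partial_eU$ both solve $Z=K*(F'(U)Z)$. We apply \eqref{e:ground} on $\Sigma_0$ to $F'(U)Z$, with $K$ and $F'(U)$ in place of $J$ and $p$. The left hand side vanishes and now $k>0$, so $z$ is a multiple of $\partial_eu$. Consequently, a solution that is orthogonal to all $\partial_iu$ has vanishing odd part for every $e$. It is then radial, and hence zero.
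\end{proof}

\section{Proof of the uniqueness result}\label{s:unique}

The \emph{core} of a droplet is the set $\calC=\{|U-\tau|\le\eps\}$. Outside the core we have $p\le\eps$. By \eqref{e:range} there is a radius at which $U=\tau-\eps$, and a dilation of $u$ and $J$ makes this radius equal to $1$. For a droplet \emph{normalised} in this way,
\[
\calC=\{1-\delta\le|x|\le1\}\qquad\text{with some }0<\delta\le1 .
\]

\subsection{A criterion for nondegeneracy}

\begin{lemma}\label{l:crit}
There is a constant $C_*=C_*(d)$ with the following property. If a normalised droplet satisfies $\delta\le\frac14$ and
\begin{equation}\label{e:crit}
\inf_{[1-\delta,1]^2}A_J>\osc_{[1-\delta,1]^2}H_J+C_*\eps,
\end{equation}
then it is nondegenerate and has Morse index one.
\end{lemma}

\begin{proof}
By Lemma \ref{l:radial} it suffices to show $Q(z)>0$ for radial $z\neq0$ with $\int_\calC z=0$. Put
\[
z_0=1_\calC z,\qquad N=\|z_0\|_1,\qquad z_1=\sum_{k\ge1}\big(1_{\R^d\setminus\calC}\,p\,J*\big)^kz_0,\qquad z_*=z_0+z_1 .
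\]
Then $z_*=p\,J*z_*$ outside $\calC$, while $z-z_*$ vanishes on $\calC$. Therefore
\begin{equation}\label{e:schur}
Q(z)=Q(z_*)+Q(z-z_*)\ge Q(z_*)+(\eps^{-1}-1)\|z-z_*\|_2^2 .
\end{equation}
We have $|z_1|\le\Gamma*|z_0|$ with $\Gamma=\sum_{k\ge1}\eps^kJ^{*k}$. This function is radially nonincreasing and has mass at most $2\eps$, so $\Gamma(\frac14)\le C\eps$. It follows that
\[
\|z_1\|_1\le2\eps N,\qquad |z_1|\le C\eps N\quad\text{on }B_{1/2}.
\]

We split the last term of \eqref{e:split}, evaluated at $z_*$, into three parts. The part over $\calC\times\calC$ is at most $N^2\osc H_J$, because $z_0$ has integral zero. The part over $B_{1/2}\times B_{1/2}$ is at most $2\int_{B_{1/2}}z_1^2\le C\eps^2N^2$ by Young's inequality. On the remaining set $H_J$ is bounded by Lemma \ref{l:geom}, and at least one factor is $z_1$. That part is thus at most $C\eps N^2$.

In $D(z_*)$ we keep only the pairs in $\calC\times\calC$. Using $\int_\calC z=0$ and the Cauchy--Schwarz inequality, we find
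\[
D(z_*)\ge\inf A_J\int_\calC\omega\int_\calC\frac{z^2}{\omega}\ge N^2\inf A_J .
\]
Hence $Q(z_*)>0$ if $N>0$. If $N=0$, then $z_*=0$. In both cases \eqref{e:schur} gives $Q(z)>0$.
\end{proof}

\subsection{Thin cores and flat kernels}\label{s:flat}

To verify \eqref{e:crit} we consider normalised droplets $u_n$ for arbitrary kernels $J_n$ and $\eps_n$-steps with thresholds $\tau_n$, where
\[
\eps_n\to0,\qquad\tau_n\to\tau>0 .
\]
Let $\nu_n$ be the layer measure of $J_n$. Let $\mu_n$ be the measure $|u_n'(\rho)|\dd\rho$ restricted to $[1-\delta_n,1]$, which has mass at most $1$. Along a subsequence, $\nu_n\to\nu$ weakly on the compact interval $[0,\infty]$ and $\mu_n\to\mu$ weakly on $[0,1]$. In the sense of distributions,
\begin{equation}\label{e:vague}
J_n\to J_\infty=\int_{[0,\infty)}\chi_\ell\,\nu(\mathrm{d}\ell),
\end{equation}
where $\chi_0$ stands for the Dirac mass.

\begin{lemma}\label{l:dich}
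We have $\nu([0,\infty))>0$ and $\mu((0,1])>0$. With $\rho_*=\max\operatorname{supp}\mu$, exactly one of the following holds.
\begin{enumerate}
\item Flat case: $\nu([0,2\rho_*))=0$. Then $\tau\le2^{-d}$.
\item Thin case: $\nu([0,2\rho_*))>0$. Then $\delta_n\to0$, $\rho_*=1$, $\nu_n((0,\delta_n])\to0$, and
\[
\liminf_{n\to\infty}\ \inf_{[1-\delta_n,1]^2}A_{J_n}>0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By (S), the function $u_n-\int1_{B_\rho}\,\mu_n(\mathrm{d}\rho)$ takes values in $[0,2\eps_n]$. It is radially nonincreasing, and so is its convolution with $J_n$. Evaluating $U_n$ at the radii $1$ and $1-\delta_n$, we obtain
\begin{align}
\iint G_\ell(1,\rho)\dd\nu_n\dd\mu_n&\ge\tau_n-3\eps_n,\label{e:level}\\
\iint\big(G_\ell(1-\delta_n,\rho)-G_\ell(1,\rho)\big)\dd\nu_n\dd\mu_n&\le2\eps_n.\label{e:drop}
\end{align}
The quantity $G_\ell(1,\rho)$ is at most $\min\{1,(\rho/\ell)^d\}$ and vanishes for $\ell\le1-\rho$. Hence \eqref{e:level} gives
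\[
\tau\le\iint\min\Big\{1,\frac{\rho}{\max\{\ell,1-\rho\}}\Big\}^d\dd\nu\dd\mu,
\]
since this integrand is continuous on $[0,\infty]\times[0,1]$. It vanishes for $\rho=0$ and for $\ell=\infty$, which proves the first claim. In the flat case it is at most $2^{-d}$ on the support of $\nu\otimes\mu$.

In the thin case choose $0<\eta<1$ with $\nu([0,2\rho_*-3\eta))>0$. The $\nu_n$-mass of $\{\ell<2\rho_*-3\eta\}$ and the $\mu_n$-mass of $\{\rho>\rho_*-\eta\}$ are bounded below for large $n$. For such $\ell$ and $\rho$ we have $\ell\le2\rho-\eta$. If moreover $\rho\in[1-\delta_n,1]$, the radii $r\in[1-\delta_n,1]$ with $|r-\rho|\le\eta\ell/8$ fill an interval of length at least $\min\{\delta_n,\eta\ell/8\}$. By \eqref{e:G} and Lemma \ref{l:geom}, the integrand in \eqref{e:drop} is then at least $c\min\{1,\delta_n/\ell\}$. It is nonnegative elsewhere, so
\[
\int_{\ell<2\rho_*-3\eta}\min\{1,\delta_n/\ell\}\dd\nu_n\le C\eps_n .
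\]
This gives $\delta_n\to0$, hence $\rho_*=1$, and also $\nu_n((0,8\delta_n/\eta])\to0$. The interval $(8\delta_n/\eta,\,2-3\eta)$ therefore keeps a positive share of $\nu_n$. For $\ell$ in this interval and large $n$, Lemma \ref{l:geom} gives $A_\ell\ge c$ on all of $[1-\delta_n,1]^2$.
\end{proof}

Let $Y$ be the Yukawa kernel, $\widehat Y(\xi)=(1+|\xi|^2)^{-1}$. Given $0<\tau_0\le\frac12$, we consider three convex classes $\calJ$ of kernels, each of which contains $Y$:
\begin{enumerate}
\item[(I)] all kernels, provided that $\tau_0>2^{-d}$;
\item[(II)] all kernels with $\widehat J\ge0$;
\item[(III)] the segment between $Y$ and a given kernel that is continuous away from the origin and not constant on any ball $B_r$.
\end{enumerate}

\begin{corollary}\label{c:nondeg}
For each of these classes there is $\eps_0>0$ such that, if $\eps\le\eps_0$, $\tau\ge\tau_0$ and $J\in\calJ$, every droplet is nondegenerate and has Morse index one.
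\end{corollary}

\begin{proof}
Otherwise there is a sequence of normalised counterexamples as above, in which $J_n$ is a dilate of an element of $\calJ$. We recall a standard fact. A bounded integrable function $f\neq0$ with $\widehat f\ge0$ has $\widehat f\in L^1$. It is therefore continuous, and $f(x)<f(0)$ for all $x\ne0$.

We first exclude the flat case. For (I) this follows from $\tau\ge\tau_0>2^{-d}$. For (II), the limit \eqref{e:vague} would be nonzero, bounded, positive definite, and constant on $B_{2\rho_*}$, which is impossible. For (III), the dilation factors converge in $[0,\infty]$ along a subsequence. As $\nu([0,\infty))>0$, the measure $\nu$ is either the Dirac mass at $0$ or the layer measure of a dilated element of $\calJ$. In both cases $0\in\operatorname{supp}\nu$, and $\nu$ has no atom in $(0,\infty)$.

So we are in the thin case. For $d\ge2$ the oscillation of $H_{J_n}$ on $[1-\delta_n,1]^2$ tends to zero by Lemma \ref{l:geom}. Then \eqref{e:crit} holds for large $n$, a contradiction.

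For $d=1$ only (II) and (III) occur. We have $H_J(r,\rho)=J(r+\rho)$ and $2A_J(r,\rho)=J(|r-\rho|)-J(r+\rho)$, and every kernel satisfies $J(1)\le\frac12$. The oscillation in \eqref{e:crit} is at most $\frac12\nu_n([2-2\delta_n,2])$, so it tends to zero if $\nu(\{2\})=0$. This settles (III). For (II), suppose first that $J_n(\delta_n)\to\infty$ along a subsequence. Then the left hand side of \eqref{e:crit} tends to infinity while the right hand side stays bounded. If instead $J_n(\delta_n)$ is bounded, then $\nu_n((0,\delta_n])\to0$ shows that $J_\infty$ is a bounded function. Being positive definite, it is continuous, and again $\nu(\{2\})=0$.
\end{proof}

\subsection{Counting the droplets}

We now fix $\Phi$ and vary the kernel. Compactness rests on the equal area rule for stationary fronts, see \cite{EM}. We include a derivation that needs no moment of $J$.

\begin{lemma}\label{l:compact}
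Let $J_n\to J$ in $L^1$, and let $u_n$ be a droplet for $J_n$. Then a subsequence converges uniformly to a droplet for $J$.
\end{lemma}

\begin{proof}
The potentials $U_n$ are equicontinuous. Define $R_n$ by $U_n(R_n)=\tau-\eps$, and suppose that $R_n\to\infty$. A subsequence of $U_n(R_n+\cdot)$ converges locally uniformly to a nonincreasing solution of
\[
V(t)=\int J(y)\,\Phi\big(V(t-y_1)\big)\dd y,\qquad V(0)=\tau-\eps .
\]
Its limits are fixed points of $\Phi$, so $V(+\infty)=u_-$ and $v:=V(-\infty)\in\{u_0,u_+\}$. With $\pi=-\mathrm{d}\Phi(V)$ and $P(t)=\int_{y_1<t}J$ we can write $V(t)=u_-+\int P(t'-t)\,\pi(\mathrm{d}t')$. We integrate against $\pi$ and use $P(t)+P(-t)=1$ to get
\[
\int_{u_-}^v\Phi^{-1}(s)\dd s=\int V\dd\pi=u_-(v-u_-)+\tfrac12(v-u_-)^2=\int_{u_-}^vs\dd s .
\]
Equivalently, $\int_{u_-}^v(\Phi(s)-s)\dd s=0$. This is false for $v=u_0$, and by (A) also for $v=u_+$.

Hence $R_n$ is bounded. A subsequence of $U_n$ converges locally uniformly to a radially nonincreasing solution $U$ with $U(0)\ge u_0$. Its limit at infinity is a fixed point not exceeding $\tau-\eps$, so it equals $u_-$. By monotonicity the convergence is uniform.
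\end{proof}

For $J=Y$ the equation for $U$ is
\begin{equation}\label{e:local}
\Delta U+f(U)=0,\qquad f(s)=\Phi(s)-s .
\end{equation}
Let $\gamma\in(u_0,u_+)$ be the zero of $s\mapsto\int_{u_-}^sf$. We use two classical results, valid for $d\ge2$ and a $C^1$ function $f$ with three simple zeros and the sign pattern and area condition given by (B) and (A). By Berestycki, Lions and Peletier \cite{BLP}, equation \eqref{e:local} has a radial solution $U>u_-$ that tends to $u_-$. By Peletier and Serrin \cite{PS}, there is at most one if $f(s)/(s-\gamma)$ decreases on the subset of $(\gamma,\infty)$ where $f>0$. For $d=1$ both facts follow from the first integral.

If $6\eps<\tau^2$, then (S) gives $\int_{u_-}^{\tau+\eps}f\le3\eps-\tau^2/2<0$. So $\gamma>\tau+\eps$, the function $f$ decreases on $[\gamma,\infty)$, and $Y$ has exactly one droplet.

\begin{theorem}\label{t:unique}
For each of the classes (I), (II), (III) there is $\eps_0>0$ with the following property. If $\eps\le\eps_0$, $\tau\ge\tau_0$ and $J\in\calJ$, then \eqref{e:main} has exactly one droplet. It is nondegenerate and has Morse index one.
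\end{theorem}

\begin{proof}
Take $\eps_0<\tau_0^2/6$ as in Corollary \ref{c:nondeg}. Let $X$ be the space of continuous radial functions that vanish at infinity. Via $U=u_-+y$, the droplets are the nonzero fixed points of the $C^1$ map
\[
T_J:X\to X,\qquad T_J(y)=J*\big(\Phi(u_-+y)-u_-\big).
\]
The operator $1-T_J'(y)$ is a compact perturbation of the invertible operator $1-\Phi'(u_-)J*$. At a droplet it is injective on $X$ by Corollary \ref{c:nondeg}, and hence invertible. By the implicit function theorem and Lemma \ref{l:compact}, the number of droplets is finite and locally constant on the segment from $Y$ to $J$. At $Y$ it equals one.
\end{proof}

This proves both uniqueness assertions of Theorem \ref{t:main}. For kernels outside these classes we can still count droplets with signs.

\begin{remark}\label{r:index}
Let $\eps$ be so small that Theorem \ref{t:unique} holds for class (II). Then the set of all droplets has a fixed point index $I=\pm1$, which is the same for all kernels.
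\end{remark}

\begin{proof}
Along a segment of kernels the droplets form a compact set by Lemma \ref{l:compact}. For large $L$ this set lies in the convex open set on which $\sup_{|x|\ge L}U<\tau-\eps$. There, splitting the convolution at $|x|=L$ writes $T_J$ as a compact map plus an $\eps$-contraction. The index of \cite{Nu} is therefore defined. It is additive, homotopy invariant, and equal to $\pm1$ at the single nondegenerate droplet for $Y$.
\end{proof}

\section{Kernels with several droplets}\label{s:three}

We now show that uniqueness can fail in the flat case. A flat kernel confines the droplet to a ball and fixes its mass, without favouring any arrangement of this mass. A weak short range attraction then allows both a uniform and a phase separated arrangement.

We use the nonlinearities \eqref{e:family}. The function $g'$ attains its minimum at $s_*=1/(1+\sqrt\alpha)$, and we assume
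\begin{equation}\label{e:mean}
0<\bar s:=2^d\tau<s_* .
\end{equation}
The kernels are
\[
J_{\theta,\kappa}=(1-\kappa\theta)\chi_2+\kappa\theta\chi_\theta,
\]
where $\kappa\ge0$ stays bounded and $\theta\to0$. Equation \eqref{e:main} takes the form
\begin{equation}\label{e:Lambda}
g(u)-\kappa\,\chi_\theta*u=\Lambda,\qquad\Lambda:=\theta^{-1}\big((1-\kappa\theta)\chi_2*u-\tau\big).
\end{equation}

For $\kappa>g'(s_*)$, Maxwell's construction provides a unique $\lambda$ such that $g(s)-\kappa s-\lambda$ has three zeros and integral zero between the outer two. These outer zeros $s_-(\kappa)<s_*<s_+(\kappa)$ depend continuously on $\kappa$ and satisfy $g'(s_\pm)>\kappa$.

\subsection{The limiting profiles}

\begin{lemma}\label{l:box}
Let $\theta_n\to0$ and $\kappa_n\to\kappa$, and let $u_n$ be a droplet for $J_{\theta_n,\kappa_n}$. Along a subsequence, $u_n$ converges pointwise to a function $u_\infty$, and the following holds.
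\begin{enumerate}
\item $u_\infty$ vanishes for $r>1$ and has mean value $\bar s$ on $B_1$.
\item $\Lambda_n$ converges to a constant $\lambda$, locally uniformly in $B_1$, and $g(u_\infty)-\kappa u_\infty=\lambda$ at all continuity points in $(0,1)$.
\item On $(0,1)$, either $u_\infty\equiv\bar s$, or $u_\infty$ is a step function with a single jump from $s_+(\kappa)$ to $s_-(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Helly's theorem gives pointwise convergence. The proof of Remark \ref{r:family} shows that we may take $\eps_n=\sqrt{\theta_n}$. We omit the index $n$ where convenient.
\begin{enumerate}
\item \emph{Support and mass.} Let $r_n$ and $R_n$ be the inner and outer radii of the core. If $r_n\ge1$, then $B_{r_n}$ and the ball of radius $2$ about $r_ne$ have a unit ball in common. This gives $\tau+\eps=U(r_n)\ge(1-\kappa\theta)(1-\eps)2^{-d}$, which is false for large $n$. Hence $r_n<1$.

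We apply Lemma \ref{l:dich} to the normalised droplets. Here $\nu$ is the Dirac mass at $2/R$, where $R=\lim R_n\in(0,\infty]$. The thin case would give $R>1$ and $r_n/R_n\to1$, which is impossible. So we are in the flat case, and $R_*=R\rho_*$ lies in $(0,1]$. By the definition of $\rho_*$, the limit $u_\infty$ is positive for $r<R_*$ and zero for $r>R_*$.

The potentials converge to $\chi_2*u_\infty$, which is constant for $r\le2-R_*$ and strictly smaller beyond. Since $U_n(0)\ge\tau-\eps_n$ and $U_n(1)\le\tau+\eps_n$, the constant is $\tau$. Thus $\int u_\infty=\tau|B_2|=\bar s|B_1|$.

\item \emph{We show $R_*=1$.} Suppose that $R_*<1$, so that $u_n(1)\to0$. Fix $0<s<u_\infty(R_*/2)$ and define $\rho$ by $u_n(\rho)=s$. For large $n$ we have $R_*/2\le\rho<1$, and $|u_n'|$ has mass at least $s/2$ on $[\rho,1]$. For $0<t\le\rho$ and $\rho'\in[\rho,1]$, formulas \eqref{e:angle} and \eqref{e:A} give $A_2(2-\rho+t,\rho')\ge c\,t^{(d-1)/2}$. Hence, by \eqref{e:G},
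\[
\Lambda'(2-\rho+t)\le-c\,s\,t^{(d-1)/2}/\theta .
\]
Now $\chi_\theta*u$ is nonincreasing, and $g-\ln$ is bounded on $(0,\frac12]$. So \eqref{e:Lambda} yields
\[
u(2-\rho+t)\le C\,u(1)\exp\big(-c\,s\,t^{(d+1)/2}/\theta\big).
\]
By \eqref{e:angle}, the points of the sphere $|y|=2-\rho+t$ with $|y-\rho e|\ge2$ form a set of area at most $Ct^{(d-1)/2}$. Therefore
\[
\Lambda(0)-\Lambda(\rho)\le\frac C\theta\int_0^\rho t^{(d-1)/2}\,u(2-\rho+t)\dd t\le\frac{C\,u(1)}{s}\longrightarrow0 .
\]
From \eqref{e:Lambda} we conclude $g(u_\infty(R_*/2))\le g(s)+\kappa$. This is absurd for small $s$.

\item \emph{The limit of $\Lambda$.} Let $0<\eta<1$. The limiting potential at radius $1+\eta$ is less than $\tau$, so $u_n(1+\eta)\le e^{-c/\theta_n}$. Every ball of radius $2$ with centre in $B_{1-\eta}$ contains $B_{1+\eta}$. The oscillation of $\Lambda_n$ on $B_{1-\eta}$ is thus at most $u_n(1+\eta)/\theta_n$, which tends to zero. Moreover, $|\Lambda_n-g(u_n)|\le\kappa_n$, and $0<u_\infty<1$ at some point of $B_1$. So $\Lambda_n\to\lambda$ along a subsequence. At continuity points we have $\chi_{\theta_n}*u_n\to u_\infty$, and the second assertion follows.

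\item \emph{Equal areas.} Let $0<a<b<1$ be continuity points of $u_\infty$. Uniformly for $r,\rho\in[a,b]$ we have
\[
\chi_\theta*u(r)=u(b)+\int_a^bG_\theta(r,\rho')|u'(\rho')|\dd\rho'+o(1),\qquad G_\theta(r,\rho)+G_\theta(\rho,r)=1+O(\theta).
\]
The second relation holds because, on the scale $\theta$, these spheres are within $O(\theta^2)$ of their tangent planes. We multiply \eqref{e:Lambda} by $|u'(r)|$, integrate over $[a,b]$, and symmetrise the double integral. In the limit,
\[
\int_{u_\infty(b)}^{u_\infty(a)}\big(g(s)-\kappa s-\lambda\big)\dd s=0 .
\]
Both limits of integration are zeros of the integrand, which has at most three zeros. If they differ, they cannot be adjacent zeros, so they equal $s_\pm(\kappa)$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Existence of three droplets}

\begin{theorem}\label{t:three}
Suppose \eqref{e:mean} holds. For each sufficiently small $\theta$ there is a smooth, compactly supported kernel for which \eqref{e:main}, with $\Phi$ from \eqref{e:family}, has at least three droplets.
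\end{theorem}

\begin{proof}
Put $\kappa_2=g'(\bar s)+1$. For $\kappa\ge g'(\bar s)$ we have $s_-(\kappa)<\bar s$, because $g'$ decreases on $(0,s_*)$. By continuity there are $\kappa_1\in(g'(s_*),g'(\bar s))$ and $r_0\in(0,1)$ such that
\begin{equation}\label{e:r0}
s_-(\kappa)+r_0^d<\bar s\qquad\text{for all }\kappa\in[\kappa_1,\kappa_2].
\end{equation}
Choose $s_1\in(\bar s,s_*)$ with $g'(s_1)>\kappa_1$. We claim that for small $\theta$ all droplets for $J_{\theta,\kappa}$ satisfy
\begin{enumerate}
\item[(a)] $u(0)\ne s_1$ if $0\le\kappa\le\kappa_1$, and $u(0)<s_1$ if $\kappa=0$;
\item[(b)] $u(r_0)\ne s_1$ if $\kappa_1\le\kappa\le\kappa_2$, and $u(r_0)>s_1$ if $\kappa=\kappa_2$.
\end{enumerate}
It suffices to check this along sequences as in Lemma \ref{l:box}.

For (a), suppose $u_n(0)=s_1$. The function $g(s)-\kappa s$ increases strictly on $(0,s_1]$, so $u_\infty\equiv\bar s$ on $(0,1)$ and $\lambda=g(\bar s)-\kappa\bar s$. But \eqref{e:Lambda} at the origin gives $g(s_1)-\kappa s_1\le\lambda$, a contradiction. If $\kappa_n=0$, then $g(u_n(0))=\Lambda_n(0)\to g(\bar s)$, so $u_n(0)\to\bar s<s_1$.

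For (b), suppose first that $u_\infty$ has a jump in $(0,1)$. By \eqref{e:r0} and the value of the mean, the jump lies beyond $r_0$, so $u_n(r_0)\to s_+(\kappa)>s_1$. If there is no jump, then $u_n(r_0)\to\bar s<s_1$. It remains to exclude this second case when $\kappa_n=\kappa_2$. Let $z$ be the indicator function of $\{\frac14<|x|<\frac12\}$. Since $1/p=\theta g'(u)$ and $A_J\ge\kappa_2\theta A_\theta$, the inequality $D(z)\ge0$ gives
\[
\int g'(u)\,z^2\dd x\ge\kappa_2\iint\chi_\theta(x-y)\,\frac{x\cdot y}{|x||y|}\,z(x)z(y)\dd x\dd y .
\]
In the limit we get $g'(\bar s)\ge\kappa_2$, which is false. The claim is proved.

For $\kappa=\kappa_1$ the droplets thus fall into three disjoint compact sets, given by
\[
u(0)<s_1,\qquad u(r_0)>s_1,\qquad u(0)>s_1>u(r_0).
\]
By (a) and a homotopy to $\kappa=0$, the first set has the index $I$ of Remark \ref{r:index}. By (b) and a homotopy to $\kappa=\kappa_2$, so does the second. The third then has index $-I$, and none of the sets is empty. By Lemma \ref{l:compact} this splitting and the three indices persist for all kernels close to $J_{\theta,\kappa_1}$ in $L^1$. We may therefore mollify the kernel.
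\end{proof}

Since $s_*\to1$ as $\alpha\to0$, every $0<\tau<2^{-d}$ satisfies \eqref{e:mean} for some $\alpha$. Together with Remark \ref{r:family}, this completes the proof of Theorem \ref{t:main}. In the Ising case $s_*=\frac12$, and \eqref{e:mean} reads $1-2^{-d}<h<1$.

\end{document}
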